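# Computing Multiplicities of Lie Group Representations When Only the Subgroup Is Fixed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christandl, Doran and Walter showed that branching multiplicities for a fixed homomorphism $H\to G$ of compact connected Lie groups can be computed in polynomial time. We give an algorithm that takes $G$ and the homomorphism as part of its input. For a highest weight of $G$ with $p$ distinct nonzero coordinates, it runs in time $N^{O(r_Hp)}\,\tilde O(L)$. Here $r_H$ is the rank of $H$, $L$ is the bitlength of the weights, and $N$ bounds the ranks and the entries of the map on weight lattices. The exponent does not involve $G$, and it is optimal up to a constant factor under the exponential time hypothesis.

We also compute Kronecker coefficients in polynomial time for diagrams of bounded Durfee size, which may have exponentially many rows, and we obtain polynomial-time algorithms for two new classes of plethysm coefficients.

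## I. Introduction

Many counting problems in mathematics and physics ask how an irreducible representation splits under a subgroup. The coupling of angular momenta is of this kind, as are the Littlewood–Richardson, Kronecker and plethysm coefficients, which are studied in quantum information theory and geometric complexity theory. Often the subgroup is small while the ambient group grows. For example, plethysms arise by restricting from the unitary group of $\operatorname{Sym}^n(\mathbb C^d)$ to $U(d)$.

We therefore treat the groups as part of the input.

**Problem I.1 (Uniform Subgroup Restriction Problem).** The input consists of compact connected Lie groups $H$ and $G$, the integer matrix $F^*$ by which a homomorphism $f\colon H\to G$ restricts weights, and highest weights $\lambda$ of $G$ and $\mu$ of $H$ (see Section II). Compute the multiplicity $m^\lambda_\mu$ of $V_{H,\mu}$ in $V_{G,\lambda}$.

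The main theorem of Christandl, Doran and Walter [1] solves this problem in polynomial time for each fixed $f$. It applies Barvinok's algorithm [2] in a dimension that grows with $G$. Write $r_G,r_H\ge1$ for the ranks, and $\tilde O(L)$ for $L(\log L)^{O(1)}$. Our main result is the following.

**Theorem I.2.** *Suppose that $\lambda$ is given as*
$$\lambda=k_1\lambda^{(1)}+\dots+k_p\lambda^{(p)},\qquad p\ge1,$$
*with integers $k_j$ and weights $\lambda^{(j)}$. Let $N\ge2$ bound $r_G$, $r_H$ and the absolute values of the entries of $F^*$ and of the $\lambda^{(j)}$. Let $L\ge2$ bound the bitlengths of the $k_j$ and of the coordinates of $\mu$. Then a single deterministic algorithm solves Problem I.1 in time*
$$N^{O(r_Hp)}\,\tilde O(L),$$
*where the implied constants are absolute.*

If the coordinates of $\lambda$ take $p$ distinct nonzero values, we can choose these values as the $k_j$ and zero-one vectors as the $\lambda^{(j)}$. Thus $p\le r_G$ is always possible, and for fixed $f$ we recover the theorem of [1], with quasi-linear running time. The gain is that $G$ and $f$ may vary.

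**Corollary I.3.** *Fix a semisimple group $H$ and an integer $p$. Then $m^\lambda_\mu$ can be computed, and its positivity decided, in polynomial time for all $G$, $f$ and $\mu$, and all $\lambda$ whose coordinates take at most $p$ distinct nonzero values. The same holds for $m^{k\lambda}_\mu$ with $k$ and $\mu$ in binary and an arbitrary $\lambda$ in unary.*

Some restriction on each of $H$ and $\lambda$ is needed. For $H=SU(2)\subseteq SU(2)^n$ and unrestricted binary $\lambda$, the problem is #P-hard [3]. For $p=1$ and unrestricted $H$, positivity is NP-hard [4].

Since [1], Baldoni, Vergne and Walter have developed residue algorithms for small rank [5]. Christandl, Harrow, Panova, Posta and Walter placed a uniform version with unary input in #BQP and GapP, and gave an exponential-time classical algorithm [6]. The best general bound we can extract from earlier work combines Heckman's formula [7, Lemma 3.1] with the counting algorithms of Gribanov and Malyshev [8] or Dadush et al. [9]. It is $|W_G|\,N^{O(r_H)}\operatorname{poly}(L)$, where $W_G$ is the Weyl group. For $G=U(n)$ this contains the factor $n!$, which Theorem I.2 removes when $p$ is bounded.

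The proof has three steps. First, we write $m^\lambda_\mu$ as an alternating sum over $W_G$ of vector partition functions with $r_H$ rows, as in [1], [7]. Second, we show that each summand depends on its Weyl group element only through a small $(r_H+1)\times(p+1)$ integer matrix, and that determinants give the signed number of elements with each matrix. This is the new step. Third, we evaluate the remaining partition functions by the halving method of [9], [10].

We turn next to the *Kronecker coefficients* $g_{\lambda,\mu,\nu}$ of the symmetric group $S_k$. For diagrams with at most $d$ rows they are computable in polynomial time for fixed $d$ [1]. Pak and Panova gave the explicit bound $(d\log k)^{O(d^3\log d)}$ [11], and inserting [9] into the formula of [1] gives $d^{O(d)}\operatorname{poly}(\log k)$. We replace the number of rows by the *Durfee size*, the number of boxes on the diagonal.

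**Theorem I.4.** *Let $\lambda,\mu,\nu$ be Young diagrams with $k$ boxes and Durfee size at most $d$, where $d\ge2$, given by their Frobenius coordinates in binary. Then $g_{\lambda,\mu,\nu}$ can be computed in time $d^{O(d)}\,\tilde O(\log k)$.*

For bounded Durfee size these coefficients were known to be polynomially bounded [12]. Panova expected a polynomial-time algorithm for a family of double hooks with unary input [13, Section 3], and Theorem I.4 provides one. Bounding only one of the three diagrams does not suffice, by a #P-completeness theorem of Lauda and Panova [14].

The *plethysm coefficient* $a^\lambda_{\mu,\nu}$ is the coefficient of the Schur function $s_\lambda$ in $s_\mu[s_\nu]$. Polynomial-time algorithms are known when $|\mu|$ and the number of rows of $\lambda$ are both fixed [6]; see also [13], [15]. We need not fix $|\mu|$, and either $\mu$ or $\nu$ may be given in binary.

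**Theorem I.5.** *Let $\lambda$ have $k=|\mu||\nu|>0$ boxes and at most $d$ rows, where $d\ge2$. Then $a^\lambda_{\mu,\nu}$ can be computed in time*

*(a) $(|\nu|+1)^{O(d^3p)}\,\tilde O(\log k)$, if $\mu$ has $p$ distinct row lengths;*

*(b) $(d\,|\mu|)^{O(d^2)}\,\tilde O(\log k)$, for arbitrary $\mu$ and $\nu$.*

Our last result shows that the product $r_Hp$ in Theorem I.2 is the right exponent, under the exponential time hypothesis (ETH).

**Theorem I.6.** *Assume ETH. There is an $\varepsilon>0$ such that, for every $r,p\ge1$, no algorithm solves Problem I.1 in time $N^{\varepsilon rp}$ times a polynomial in the input length. This holds even if $H=U(1)^r$, $G$ is a unitary group, and $\lambda^{(1)},\dots,\lambda^{(p)}$ are fundamental weights.*

The lower bound uses tori. We do not know whether it holds for semisimple $H$, nor whether $d^{O(d)}$ in Theorem I.4 can be lowered to $2^{O(d)}$.

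## II. Preliminaries

We refer to [16] for Lie theory and to [17] for symmetric functions. Running times count bit operations, using fast integer arithmetic.

Every compact connected Lie group has a finite cover that is a product of unitary groups and simply connected simple groups. Any $f$ lifts to covers of this kind: cover $G$, and then cover the identity component of the fiber product with $H$. Lifting changes no multiplicity. We therefore assume that $G$ and $H$ are such products, specified by listing their factors. The parameters $N$ and $p$ refer to this presentation.

We identify the weight lattice $\Lambda_G^*$ with $\mathbb Z^{r_G}$ using the fundamental weights. For $U(n)$ these are $\omega_i=e_1+\dots+e_i$ for $1\le i\le n$. The dual lattice $\Lambda_G$ carries the dual basis. The set $R_{G,+}$ of positive roots has at most $2r_G^2$ elements, and the coordinates of roots and coroots are bounded by an absolute constant.

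Put $r=r_H$. We choose maximal tori with $f(T_H)\subseteq T_G$, so that restriction of weights is a linear map $F^*\colon\mathbb Z^{r_G}\to\mathbb Z^r$.

Let $\rho$ be the sum of the fundamental weights of $G$. It differs from the half-sum of the positive roots by a $W_G$-invariant vector. With $w\circ\lambda=w(\lambda+\rho)-\rho$, the Weyl character formula reads
$$\operatorname{ch}V_{G,\lambda}\prod_{\alpha\in R_{G,+}}(1-e^{-\alpha})=\sum_{w\in W_G}\det(w)\,e^{w\circ\lambda}.\tag{II.1}$$

Let $\chi(x)\in\mathbb Z[x_1^{\pm1},\dots,x_r^{\pm1}]$ be the character of $V_{G,\lambda}$ as a representation of $T_H$. Write $[x^b]$ for coefficient extraction, and define integers $c_\gamma$ by $\prod_{\alpha\in R_{H,+}}(1-e^{-\alpha})=\sum_\gamma c_\gamma e^{-\gamma}$. The finite difference formula [1, Corollary III.2] states that
$$m^\lambda_\mu=\sum_\gamma c_\gamma\,[x^{\mu+\gamma}]\,\chi(x).\tag{II.2}$$

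### Vector Partition Functions

Call a nonzero vector in $\mathbb Z^r$ *positive* if its first nonzero coordinate is positive. Let $A$ be a matrix with positive columns $a_1,\dots,a_n$, whose entries have absolute value at most $D\ge1$. The linear form
$$\eta(b)=\sum_{j=1}^r(D+1)^{r-j}b_j$$
satisfies $\eta(a_i)\ge1$ for all $i$. Hence every solution $y\in\mathbb Z_{\ge0}^n$ of $Ay=b$ has entries at most $\eta(b)$, and the number $\phi_A(b)$ of solutions is finite.

We always expand $1/(1-x^{a_i})$ as a geometric series in $x^{a_i}$. For a Laurent polynomial $Q=\sum_e q_ex^e$, this gives
$$[x^b]\,\frac{Q(x)}{\prod_i(1-x^{a_i})}=\sum_e q_e\,\phi_A(b-e).\tag{II.3}$$
If the quotient is itself a Laurent polynomial, then (II.3) computes its ordinary coefficients.

## III. The Halving Formula

We evaluate $\phi_A(b)$ by reading $b$ one binary digit at a time. This idea appears for one variable in the work of Bostan and Mori [10], and for vector partition functions in that of Dadush, Dürr, Hamm, Schmidt and Węgrzycki [9]. The version below is theirs, combined with a standard product tree to make the bit complexity quasi-linear.

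**Proposition III.1.** *Let $A$ be as above, and let the coordinates of $b\in\mathbb Z^r$ have absolute value less than $2^L$. Then $\phi_A(b)$ can be computed in time $(nD+2)^{O(r)}\,\tilde O(L)$.*

*Proof.* Let $\phi_t(b)$ count the solutions of $Ay=b$ with $y\in\{0,\dots,2^t-1\}^n$. Thus $\phi_0$ is the indicator function of the origin. For $T=L+r\lceil\log_2(D+1)\rceil$ we have $\eta(b)<2^T$, and so $\phi_A(b)=\phi_T(b)$.

Write $\prod_i(1+x^{a_i})=\sum_c\pi(c)x^c$. The function $\pi$ is supported on $\|c\|_\infty\le nD$ and can be computed by multiplying out. Splitting off the lowest bit of each entry of $y$ gives, for all $v\in\mathbb Z^r$,
$$\phi_{t+1}(v)=\sum_{v'}\pi(v-2v')\,\phi_t(v').\tag{III.1}$$

Let $b^{(t)}=\lfloor b/2^t\rfloor$, taken coordinatewise, and let $\epsilon^{(t)}=b^{(t)}-2b^{(t+1)}\in\{0,1\}^r$. Let $\mathcal B$ be the set of $c\in\mathbb Z^r$ with $\|c\|_\infty\le nD+1$. Define vectors and matrices indexed by $\mathcal B$ by
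$$\psi_t(c)=\phi_{T-t}(b^{(t)}+c),\qquad S_t(c,c')=\pi(\epsilon^{(t)}+c-2c').$$
If $c\in\mathcal B$ and $\pi(\epsilon^{(t)}+c-2c')\neq0$, then $2\|c'\|_\infty\le2nD+2$, so $c'\in\mathcal B$. Therefore (III.1) gives $\psi_t=S_t\psi_{t+1}$. The vector $\psi_T$ is the indicator of $-b^{(T)}\in\{0,1\}^r$. Hence $\phi_A(b)$ is the $(0,-b^{(T)})$ entry of $S_0S_1\cdots S_{T-1}$.

Each $S_t$ is nonnegative with row sums at most $2^n$, so a product of $t$ of them has entries at most $2^{nt}$. We multiply them along a balanced binary tree. It has $O(\log T)$ levels, each costing $|\mathcal B|^{O(1)}\tilde O((n+1)T)$. Since $|\mathcal B|=(2nD+3)^r$, the claim follows. ∎

## IV. A Short Formula for the Multiplicities

In this section we express $m^\lambda_\mu$ through $N^{O(rp)}$ values of one vector partition function.

A difficulty is that $F^*$ may annihilate some roots, so that the Weyl denominator vanishes on $T_H$. We handle this with one extra coordinate. Let $\xi\in\Lambda_G$ be the sum of the positive coroots. Then $\langle\alpha,\xi\rangle>0$ for every positive root $\alpha$.

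Split $R_{G,+}$ into $R_0$, $R_>$ and $R_<$, according to whether $F^*\alpha$ is zero, positive, or the negative of a positive vector. Let $A$ have the columns $F^*\alpha$ for $\alpha\in R_>$ and $-F^*\alpha$ for $\alpha\in R_<$. Set
$$q=|R_0|,\qquad\sigma=\sum_{\alpha\in R_>}F^*\alpha,\qquad\kappa=(-1)^{|R_>|}\,q!\prod_{\alpha\in R_0}\langle\alpha,\xi\rangle.$$
We use the convention $0^0=1$. The next lemma is a form of the formula in [7, Lemma 3.1].

**Lemma IV.1.** *We have*
$$\chi(x)\prod_i(1-x^{a_i})=\frac{x^\sigma}{\kappa}\sum_{w\in W_G}\det(w)\,\langle w\circ\lambda,\xi\rangle^q\,x^{F^*(w\circ\lambda)}.$$

*Proof.* Apply the ring homomorphism $e^\beta\mapsto x^{F^*\beta}\exp(t\langle\beta,\xi\rangle)$ to (II.1), and compare the coefficients of $t^q$. Each $\alpha\in R_0$ contributes a factor $t\langle\alpha,\xi\rangle+O(t^2)$ on the left. Hence
$$\chi(x)\prod_{\alpha\in R_0}\langle\alpha,\xi\rangle\prod_{\alpha\in R_>\cup R_<}(1-x^{-F^*\alpha})=\frac1{q!}\sum_w\det(w)\,\langle w\circ\lambda,\xi\rangle^q\,x^{F^*(w\circ\lambda)}.$$
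For $\alpha\in R_>$, now use $1-x^{-F^*\alpha}=-x^{-F^*\alpha}(1-x^{F^*\alpha})$. ∎

### Compressing the Sum over the Weyl Group

The sum in Lemma IV.1 may have exponentially many terms, and its exponents may be exponentially large. We treat both problems by separating the large integers $k_j$ from the action of $W_G$.

Define $\hat F\beta=(F^*\beta,\langle\beta,\xi\rangle)\in\mathbb Z^{r+1}$, and put $\lambda^{(0)}=\rho$. For $w\in W_G$, let $M(w)$ be the $(r+1)\times(p+1)$ integer matrix with columns $\hat F(w\lambda^{(j)})$ for $0\le j\le p$. With $\mathbf k=(1,k_1,\dots,k_p)^T$, we have
$$\hat F(w\circ\lambda)=M(w)\,\mathbf k-\hat F\rho.\tag{IV.1}$$
Introduce one variable $y_{aj}$ for each matrix position, write $y^M=\prod y_{aj}^{M_{aj}}$, and define
$$\Theta(y)=\sum_{w\in W_G}\det(w)\,y^{M(w)}=\sum_M\theta_M\,y^M.$$

**Proposition IV.2.** *The entries of every $M(w)$ are bounded by $N^{O(1)}$. The Laurent polynomial $\Theta$ has $N^{O(rp)}$ terms and can be computed in time $N^{O(rp)}$.*

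*Proof.* The rows of $\hat F$ are elements $h_a\in\Lambda_G$ with coordinates bounded by $N^{O(1)}$, and $M(w)_{aj}=\langle w\lambda^{(j)},h_a\rangle$. The Weyl group is the product of the Weyl groups of the factors of $G$, and $M(w)$ is the sum of their contributions. So $\Theta$ is a product of at most $N$ polynomials, one for each factor. It suffices to prove the assertions for one factor, since the product can then be multiplied out within the stated time.

An exceptional factor has a Weyl group of bounded order, and we sum over it directly.

For a classical factor, use the standard coordinates $e_1,\dots,e_n$, where $n\le N+1$. In the case of $SU(n)$, represent $\omega_i$ by $e_1+\dots+e_i$. This is harmless because the $h_a$ then have coordinate sum zero. Let $u_i\in\mathbb Z^{r+1}$ collect the $i$-th coordinates of the $h_a$, and let $v_i\in(\frac12\mathbb Z)^{p+1}$ collect those of the $\lambda^{(j)}$. Their entries are bounded by $N^{O(1)}$.

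A Weyl group element acts as $we_i=\epsilon_ie_{\pi(i)}$, with a permutation $\pi$ and signs $\epsilon_i$. For such an element,
$$M(w)=\sum_i\epsilon_i\,u_{\pi(i)}v_i^T,\qquad\det(w)=\operatorname{sgn}(\pi)\prod_i\epsilon_i.$$
This proves the bound on the entries, and hence the bound on the number of terms.

Let $Y^\pm$ be the $n\times n$ matrices with entries $Y^\pm_{i'i}=y^{\pm u_{i'}v_i^T}$. In type $A$ all signs are $+1$, in types $B$ and $C$ they are arbitrary, and in type $D$ their product is $+1$. Expanding the determinants gives, as for the classical character formulas [16, §24.2],
$$\Theta=\begin{cases}\det Y^+&\text{in type }A\text{ and for }U(n),\\ \det(Y^+-Y^-)&\text{in types }B\text{ and }C,\\ \tfrac12\big(\det(Y^++Y^-)+\det(Y^+-Y^-)\big)&\text{in type }D.\end{cases}$$

It remains to compute these determinants. Multiply all entries by a common monomial, so that they become polynomials in the $g=(r+1)(p+1)\le4rp$ variables $y_{aj}^{1/2}$. Each determinant then has degree less than some $E=N^{O(1)}$ in each variable, and coefficients of absolute value at most $2^nn!$.

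Let $X$ be the least power of two exceeding $2^{n+1}n!$, and substitute $X,X^E,\dots,X^{E^{g-1}}$ for the variables. The result is an integer matrix whose entries have $N^{O(rp)}$ bits. Its determinant is computable in time polynomial in its size [18]. The coefficients of the polynomial are the signed base-$X$ digits of that integer. ∎

For a matrix $M$, define $\beta_M\in\mathbb Z^r$ and $t_M\in\mathbb Z$ by $(\beta_M,t_M)=M\mathbf k-\hat F\rho$.

**Theorem IV.3.** *The multiplicities are given by*
$$m^\lambda_\mu=\frac1\kappa\sum_\gamma\sum_M c_\gamma\,\theta_M\,t_M^{\,q}\;\phi_A(\mu+\gamma-\sigma-\beta_M),$$
*and this sum has $N^{O(rp)}$ nonzero terms.*

*Proof.* By (IV.1), the sum in Lemma IV.1 equals $\sum_M\theta_Mt_M^qx^{\beta_M}$. Extract coefficients of $\chi$ using (II.3), and insert them into (II.2). Every $\gamma$ with $c_\gamma\ne0$ has coordinates $O(r^2)$, so there are $N^{O(r)}$ such $\gamma$. Proposition IV.2 bounds the number of $M$. ∎

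## V. Uniform Algorithm for the Subgroup Restriction Problem

The formula of Theorem IV.3 can be evaluated as it stands.

**Algorithm V.1.** On the input described in Theorem I.2:

1. Compute $\xi$, $A$, $q$, $\sigma$ and $\kappa$ from the positive roots of $G$.
2. Compute the $c_\gamma$ by multiplying out the Weyl denominator of $H$.
3. Compute the $\theta_M$ by Proposition IV.2.
4. For each pair $(\gamma,M)$ with $c_\gamma\theta_M\ne0$, evaluate the summand in Theorem IV.3 using Proposition III.1.
5. Add the summands, divide by $\kappa$, and return the result.

*Proof of Theorem I.2.* Correctness is Theorem IV.3. The first three steps take time $N^{O(1)}$, $N^{O(r)}$ and $N^{O(rp)}$, respectively.

The matrix $A$ has $r$ rows, at most $2N^2$ columns, and entries $O(N^2)$. The number $t_M$ and the arguments of $\phi_A$ have $L+O(\log(Np))$ bits. Moreover $q\le2N^2$, and $c_\gamma$, $\theta_M$ and $\kappa$ have $N^{O(1)}$ bits. So each summand costs $N^{O(r)}\tilde O(L+\log p)$, and there are $N^{O(rp)}$ summands. ∎

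*Proof of Corollary I.3.* It suffices to show that the entries of $F^*$ are $O(r_G^2)$ when $H$ is semisimple. The coordinates of $F^*\beta$ are its pairings with the simple coroots of $H$. Restrict a representation $V$ of $G$ to the corresponding copies of $SU(2)$. This shows that, for every weight $\beta$ of $V$, these coordinates have absolute value less than $\dim V$.

For an exceptional factor of $G$, apply this to the fundamental representations, which have bounded dimension. For a classical factor, apply it to the defining representation. That representation has dimension at most $2r_G+1$ and has the $e_i$ among its weights. Each fundamental weight is a combination of at most $r_G$ of the $e_i$, with coefficients of absolute value at most $1$. This gives the bound.

The first assertion now follows from Theorem I.2 with zero-one vectors $\lambda^{(j)}$. The second follows with $p=1$ and $\lambda^{(1)}=\lambda$. ∎

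**Remark V.2.** Summing over $W_G$ directly, instead of performing step 3, gives the time $|W_G|\,N^{O(r)}\tilde O(L)$. One may use whichever bound is smaller.

## VI. Kronecker and Plethysm Coefficients

A diagram of bounded Durfee size can have as many rows as boxes, so no unitary group of bounded rank accommodates all such diagrams. Instead, we use one variable for each arm and each leg. The ingredients are classical: equation (VI.1) below is essentially Frobenius' character formula in his coordinates. Related uses of differences of alphabets and of Giambelli's identity for Kronecker coefficients appear in [12], [19], [20].

Let $\lambda$ have Durfee size $s$ and Frobenius coordinates $a_i=\lambda_i-i$ and $b_i=\lambda'_i-i$ for $1\le i\le s$. Take a set of variables $X_\lambda=\{u_1,\dots,u_s,v_1,\dots,v_s\}$, with signs $\operatorname{sg}(u_i)=1$ and $\operatorname{sg}(v_i)=-1$. Define
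$$x_\lambda=\prod_iu_i^{a_i+1}v_i^{b_i},\qquad C_\lambda=(-1)^{\sum_ib_i}\,\frac{\prod_{i<j}(u_i^{-1}-u_j^{-1})(v_i-v_j)}{\prod_{i,j}(1-v_j/u_i)}.$$
We use disjoint sets of variables for $\lambda$, $\mu$ and $\nu$, and list all $v$-variables before all $u$-variables. Then every monomial $v_j/u_i$ has a positive exponent vector, as does every product of variables.

**Proposition VI.1.** *For Young diagrams $\lambda,\mu,\nu$ with $k$ boxes,*
$$g_{\lambda,\mu,\nu}=[x_\lambda x_\mu x_\nu]\;C_\lambda C_\mu C_\nu\prod_{x\in X_\lambda,\;y\in X_\mu,\;z\in X_\nu}(1-xyz)^{-\operatorname{sg}(x)\operatorname{sg}(y)\operatorname{sg}(z)}.$$

*Proof.* Let $h_n$, $e_n$ and $\mathsf p_n$ be the complete, elementary and power sum symmetric functions. Put $h(u)=\sum_nh_nu^n$, so that $1/h(v)=\sum_n(-1)^ne_nv^n$. By [17, I.3, Example 9],
$$s_\lambda=\det\big(s_{(a_i|b_j)}\big),\qquad s_{(a|b)}=\sum_{i=0}^b(-1)^ih_{a+1+i}\,e_{b-i}.$$
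The second identity says that
$$s_{(a|b)}=(-1)^b\,[u^{a+1}v^b]\,\frac{h(u)}{h(v)}\cdot\frac1{1-v/u}.$$
Insert this into the first identity, and evaluate $\det\big(1/(1-v_j/u_i)\big)$ by Cauchy's determinant formula. We obtain
$$s_\lambda=[x_\lambda]\;C_\lambda\prod_i\frac{h(u_i)}{h(v_i)}.$$

For a partition $\tau$, let $z_\tau$ be the order of the centralizer of a permutation of cycle type $\tau$. Put $P^\lambda_\tau=\prod_t\sum_{x\in X_\lambda}\operatorname{sg}(x)\,x^{\tau_t}$. From $h(u)=\exp\sum_n\mathsf p_nu^n/n$ we get $\prod_ih(u_i)/h(v_i)=\sum_\tau z_\tau^{-1}\mathsf p_\tau P^\lambda_\tau$. Comparing with $s_\lambda=\sum_{\tau\vdash k}z_\tau^{-1}\chi^\lambda(\tau)\,\mathsf p_\tau$ gives
$$[x_\lambda]\,C_\lambda P^\lambda_\tau=\begin{cases}\chi^\lambda(\tau)&\text{if }|\tau|=k,\\0&\text{otherwise.}\end{cases}\tag{VI.1}$$

Since $g_{\lambda,\mu,\nu}=\sum_{\tau\vdash k}z_\tau^{-1}\chi^\lambda(\tau)\chi^\mu(\tau)\chi^\nu(\tau)$, it remains to observe that
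$$\sum_\tau z_\tau^{-1}P^\lambda_\tau P^\mu_\tau P^\nu_\tau=\exp\sum_{n\ge1}\frac1n\sum_{x,y,z}\operatorname{sg}(x)\operatorname{sg}(y)\operatorname{sg}(z)\,(xyz)^n.$$
The right-hand side is the product in the statement. ∎

*Proof of Theorem I.4.* The series in Proposition VI.1 has the form (II.3) in at most $6d$ variables. Its denominator has $O(d^3)$ factors, whose exponent vectors are positive with entries in $\{0,\pm1\}$. Its numerator is a product of $O(d^3)$ binomials with exponents in $\{0,\pm1\}$. The numerator therefore has $d^{O(d)}$ terms and can be multiplied out in time $d^{O(d)}$. Proposition III.1 evaluates each term of (II.3) in time $d^{O(d)}\tilde O(\log k)$. ∎

### Plethysms

Since $\lambda$ has at most $d$ rows, we may work with symmetric polynomials in $x_1,\dots,x_d$. If $\nu$ has more than $d$ rows, the coefficient vanishes, so we assume otherwise.

*Proof of Theorem I.5(a).* Let $n=\dim V_{U(d),\nu}$. Enumerating Gelfand–Tsetlin patterns lists the weights of this representation and shows that $n\le(|\nu|+1)^{d^2}$. If $\mu$ has more than $n$ rows, the coefficient is zero. Otherwise it is the multiplicity of $V_{U(d),\lambda}$ in $V_{U(n),\mu}$ for the homomorphism $U(d)\to U(n)$ given by $V_{U(d),\nu}$.

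The columns of $F^*$ are partial sums of the list of weights, so their entries have absolute value at most $n|\nu|$. The highest weight $\mu$ has $p$ nonzero coordinates. Apply Theorem I.2 with $N=(|\nu|+1)^{d^2+1}$. ∎

*Proof of Theorem I.5(b).* We again separate the large exponents by introducing new variables. Put $m=|\mu|$, $l_j=\nu_j+d-j$ and $\Delta_t=\prod_{i<j}(x_i^t-x_j^t)$. With $d^2$ new variables $y_{ij}$, define
$$P_t=\frac{\det(y_{ij}^t)}{\Delta_t},\qquad D=\prod_{t=1}^m\Delta_t^{\lfloor m/t\rfloor}.$$
Let $S(x,y)$ be the image of $s_\mu$ under $\mathsf p_t\mapsto P_t$. The substitution $y_{ij}=x_i^{l_j}$ turns $P_t$ into $s_\nu(x_1^t,\dots,x_d^t)$, and hence turns $S$ into $s_\mu[s_\nu]$.

A partition of $m$ has at most $\lfloor m/t\rfloor$ parts equal to $t$. So the power sum expansion of $s_\mu$ shows that $Q=m!\,DS$ is a polynomial with integer coefficients, of degree at most $E=d^2m^2+dm$. It does not depend on $\nu$.

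We compute $Q$ by interpolation. Give each variable $E+1$ positive integer values, all at most $d(E+1)$, with disjoint sets of values for the different $x_i$. Then $D\ne0$ on the resulting grid. At each grid point, compute $P_1,\dots,P_m$, then the images of $h_1,\dots,h_m$ by Newton's identities, and finally $S$ by the Jacobi–Trudi determinant. The images of the $h_t$ have denominators dividing $m!\,D$, and all these numbers have $(dm)^{O(1)}$ bits. Thus $Q$ is found in time $(dm)^{O(d^2)}$.

With $\delta=(d-1,\dots,1,0)$, we have
$$a^\lambda_{\mu,\nu}=[x^{\lambda+\delta}]\;\frac{\Delta_1\,Q\big(x,(x_i^{l_j})\big)}{m!\,D}.$$
The numerator has $(dm)^{O(d^2)}$ terms. Up to a signed monomial, $D$ is a product of at most $d^2m^2$ factors $1-(x_i/x_j)^t$ with $i<j$ and $t\le m$. Now apply (II.3) and Proposition III.1. ∎

## VII. Lower Bounds

In this section we prove Theorem I.6. We use ETH in the following standard form, which follows from the sparsification lemma [21] and the linear-size reduction of [22]. There is a $\delta>0$ such that satisfiability cannot be decided in time $O(2^{\delta m})$ for CNF formulas with $m$ clauses, at most three literals per clause, and at most three occurrences per variable.

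Throughout, $r$ and $p$ are fixed, and implied constants may depend on them. We pass through the following *packing problem*. There are bins $0,1,\dots,p$ and items $1,\dots,n$. Item $i$ has a vector $u_i\in\mathbb Z_{\ge0}^r$ and a list of two permitted bins. Each bin $j\ge1$ has a target $b_j\in\mathbb Z^r_{\ge0}$. A *solution* is a partition $(S_0,\dots,S_p)$ of the items that respects the lists and satisfies $\sum_{i\in S_j}u_i=b_j$ for all $j\ge1$.

The first lemma is an analogue, with vectors and lists, of the tight lower bound for bin packing by Bringmann, Dürr and Węgrzycki [23]. For the dependence on $r$ alone, compare [24].

**Lemma VII.1.** *A formula as above can be transformed in polynomial time into an equivalent packing instance with $n=O(m)$ items, all of whose numbers are at most $U=2^{28m/(rp)+30}$.*

*Proof.* Distribute the clauses over the bins $1,\dots,p$, with at most $q=\lceil m/p\rceil$ in each. A *conflict* is a pair of occurrences of one variable with opposite signs. The formula is satisfiable if and only if we can select one occurrence from each clause without selecting both members of any conflict.

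Call clauses and conflicts *objects*. A clause belongs to its bin, and a conflict belongs to the bins of its two occurrences. Each occurrence lies in at most two conflicts, so at most $7q$ objects belong to any bin. Greedy coloring therefore assigns colors $t\in\{0,\dots,14q-1\}$ so that objects sharing a bin have different colors.

To an object $O$ of color $t$, attach the vector $E(O)=4^{\lfloor t/r\rfloor}e_{1+(t\bmod r)}$. Let $b_j$ be the sum of $E(O)$ over the objects belonging to bin $j$. Create the following items.

- For each occurrence $o$ in a clause $C$ of bin $j$, an item with list $\{0,j\}$ and vector $E(C)+\sum_{w\ni o}E(w)$, where $w$ runs over conflicts. We call $o$ selected if this item goes to bin $j$.
- For each conflict $w$ and each bin $j$ to which it belongs, a *filler* with list $\{0,j\}$ and vector $E(w)$.
- For each conflict $w$ that belongs to two different bins $j,j'$, a *blocker* with list $\{j,j'\}$ and vector $E(w)$.

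All numbers are less than $4^{14q/r+1}\le U$.

If the lists are respected, the sum in bin $j\ge1$ contains $E(O)$ between zero and three times for each object $O$ of that bin, and contains nothing else. There are no carries in base $4$, so the target is met exactly when each such $E(O)$ occurs once.

For a clause, this means that exactly one of its occurrences is selected. For a conflict within one bin, the filler can be placed correctly exactly when at most one occurrence is selected. For a conflict across two bins, the blocker must go to a bin whose occurrence is not selected, and the fillers can then be placed correctly. This too is possible exactly when at most one occurrence is selected. ∎

Packings appear as terms of the Weyl numerator. Multiplying by the denominator exposes these terms, an idea related to the hardness proof for contingency tables in [25]. The terms carry signs, however, and the main task is to prevent cancellation.

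**Lemma VII.2.** *A packing instance with $n\ge2$ items and numbers at most $U\ge2$ can be decided with $U^{2r}(n\log U)^{O(1)}$ steps and evaluations of $m^\lambda_\mu$. If $p=1$, then $(n\log U)^{O(1)}$ suffice. Each evaluation has the form allowed in Theorem I.6, with $N\le Un^{O(1)}$ and input length $(n\log U)^{O(1)}$.*

*Proof.* We take $H=U(1)^r$ and $G=U(n)$. If $p=1$, use $f(x)=\operatorname{diag}(x^{u_1},\dots,x^{u_n})$. Then $m^{\omega_k}_{b_1}$ counts the $k$-element sets of items with sum $b_1$. We try $k=1,\dots,n$ and check the empty set directly. We now treat general $p$.

*Step 1: Profiles.* Number the items so that the classes of items with equal lists are consecutive intervals $I_0,I_1,\dots$. There are fewer than $(p+1)^2$ classes. The *profile* of a partition $S$ consists of the numbers
$$n_{jc}=|S_j\cap I_c|,\qquad s_{jc}=\sum_{i\in S_j\cap I_c}i\qquad(1\le j\le p).$$
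These determine the corresponding numbers for $j=0$.

We enumerate all arrays of integers with $0\le n_{jc}\le n$ and $0\le s_{jc}\le n^2$ such that $n_{0c}=|I_c|-\sum_{j\ge1}n_{jc}$ is nonnegative, and such that $n_{jc}=0$ whenever bin $j\ge0$ is not on the list of class $c$. There are $n^{O(1)}$ such arrays. It suffices to decide, for each of them, whether some solution has that profile. Fix one, and put $n_j=\sum_cn_{jc}$.

*Step 2: Encoding the profile.* Set $Z=n^2+1$, $B=n(Z+n)+1$ and $W=nU+1$. For $i\in I_c$ and $j\ge1$, define
$$v_i=u_i+W(Z+i)B^c\,e_1,\qquad T_j=b_j+W\sum_c(Zn_{jc}+s_{jc})B^c\,e_1.$$
Write $v(S_j)=\sum_{i\in S_j}v_i$. Division with remainder by $W$, then by powers of $B$, then by $Z$ shows that $v(S_j)=T_j$ for all $j\ge1$ if and only if $S$ is a solution with the chosen profile. The first coordinates of $v_1,\dots,v_n$ are strictly increasing. The largest entry $V$ of the $v_i$ satisfies $V\le Un^{O(1)}$.

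Put $K=n^2V+1$. Every entry of every $v(S_j)$ is less than $K$, so we may discard the profile if some $T_j$ has an entry of size $K$ or more.

*Step 3: The Weyl numerator.* Let $f(x)=\operatorname{diag}(z_1,\dots,z_n)$ with $z_i=x^{v_i}$. Let $\lambda$ be the Young diagram with $n_j$ rows of length $K^j$ for $1\le j\le p$. It is a combination of at most $p$ fundamental weights, and the entries of $F^*$ are at most $nV$.

For a set $I$ of items, write $\Delta_I=\prod_{i<i'\text{ in }I}(z_{i'}-z_i)$, and let $\Delta$ be this product over all items. Then $\Delta\,s_\lambda(z)$ is the alternant $\det(z_i^{l_t})$, whose increasing exponents $l_t$ form consecutive runs of lengths $n_0,\dots,n_p$. Laplace expansion along these runs gives
$$\Delta\,s_\lambda(z)=\sum_{S:\,|S_j|=n_j}(-1)^{\operatorname{inv}(S)}\,x^{\sum_{j\ge1}K^jv(S_j)}\,R_S(x),\tag{VII.1}$$
where
$$R_S=\prod_{j=0}^p\Big(\Delta_{S_j}\prod_{i\in S_j}z_i^{\,n_0+\dots+n_{j-1}}\Big).$$
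Here $\operatorname{inv}(S)$ counts the pairs $i<i'$ in which $i$ lies in a higher-numbered bin than $i'$.

Each $R_S$ has degree $\binom n2$ in the $z_i$, and so has degree less than $K$ in each variable of $x$. By uniqueness of base-$K$ expansions, for $e\in\{0,\dots,K-1\}^r$ the coefficient of $x^{e+\sum_jK^jT_j}$ in (VII.1) equals the coefficient of $x^e$ in
$$R=\sum_S(-1)^{\operatorname{inv}(S)}R_S,$$
where $S$ now runs over the solutions with the chosen profile.

The coefficients of $s_\lambda(z)$, as a polynomial in $x$, are the multiplicities $m^\lambda_\mu$. The polynomial $\Delta$ has at most $K^r$ terms and can be multiplied out. So we obtain all coefficients of $R$ with $K^{2r}$ evaluations and $K^{2r}(n\log K)^{O(1)}$ further steps.

*Step 4: There is no cancellation.* We claim that the profile determines $\operatorname{inv}(S)$. Since the classes are intervals, the number of inversions between different classes depends only on the $n_{jc}$. Within a class $I_c$ with least element $\iota$ and list $\{j<j'\}$, the number of inversions is
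$$\sum_{i\in S_j\cap I_c}(i-\iota)-\binom{n_{jc}}2=s_{jc}-\iota\,n_{jc}-\binom{n_{jc}}2.$$
This proves the claim, so all terms of $R$ carry the same sign.

At $x=(2,1,\dots,1)$ we have $0<z_1<\dots<z_n$, and hence every $R_S$ is positive there. Therefore $R\neq0$ if and only if a solution with the chosen profile exists. ∎

*Proof of Theorem I.6.* Put $p_0=\lceil168/\delta\rceil$ and $\varepsilon=\delta/(84p_0)$. Suppose that an algorithm with the stated running time exists for some $r$ and $p$.

If $p\ge p_0$, apply the two lemmas with these values. They decide satisfiability in time
$$m^{O(1)}U^{2r+\varepsilon rp}\le m^{O(1)}\,2^{56m/p+28\varepsilon m}\le m^{O(1)}\,2^{2\delta m/3}.$$

If $p<p_0$, apply the lemmas with $1$ in place of $p$, so that $U=2^{28m/r+30}$. The resulting evaluations are still admissible for the algorithm, since we may set $k_2=\dots=k_p=0$. They decide satisfiability in time
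$$m^{O(1)}U^{\varepsilon rp}\le m^{O(1)}\,2^{28\varepsilon p_0m}=m^{O(1)}\,2^{\delta m/3}.$$
Both bounds contradict ETH. ∎
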